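\documentclass[letterpaper,DIV=14]{scrartcl}

\usepackage{amssymb,amsthm,mathtools,bbm}
\usepackage[english]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{An elementary proof of the Hessian bound for transversal field models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Manai and Warzel proved that a quantum Ising model with interaction matrix $J\geq0$ and transversal field $b>\norm{J}\tanh(\beta b)$ has bounded longitudinal susceptibility, uniformly in the volume and in the longitudinal fields. We give a short proof of their bound, with the same constant, in which all measures live on finite sets. A single spin is handled by a computation with $2\times2$ matrices. The interaction is then switched on directly: at a measure of largest susceptibility, the second-derivative test limits how fast the susceptibility can grow. The only theorem imported into the proof is the Lie product formula.

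\medskip\noindent
{\small\textbf{Keywords:} transverse-field Ising model, susceptibility, transfer matrix, maximum principle, quantum spin glass}
\end{abstract}

\tableofcontents

\section{Introduction to the high-field susceptibility bound}

A strong transversal field suppresses longitudinal order at all temperatures. Manai and Warzel~\cite{MW26} expressed this by an inequality which involves the couplings only through their operator norm, and which therefore covers spin glasses. This note simplifies its proof.

We keep the notation of~\cite{MW26}. Let $S_j^x$ and $S_j^z$ be the Pauli matrices
\[
 S^x=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
 S^z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
acting on the $j$th factor of $(\mathbb C^2)^{\otimes N}$, and let
\begin{equation}\label{eq:Ham}
 H_N(J,\bh)\coloneqq-\frac12\sum_{j,k=1}^NJ_{jk}S_j^zS_k^z-\sum_{j=1}^Nh_jS_j^z-b\sum_{j=1}^NS_j^x .
\end{equation}
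The data are
\begin{enumerate}
 \item a real positive semidefinite matrix $J$, whose entries may have either sign,
 \item an arbitrary vector $\bh\in\R^N$, and
 \item a number $b>0$.
\end{enumerate}
For $\beta>0$ we write $\langle\cdot\rangle_{J,\bh}$ for the Gibbs state and set
\[
 Z_N(J,\bh)\coloneqq\frac{\Tr e^{-\beta H_N(J,\bh)}}{(2\cosh(\beta b))^N}.
\]
Vectors carry the Euclidean norm and matrices the operator norm.

\subsection{Correlation inequalities}

The result in question is~\cite[Thm.~1.1]{MW26}.

\begin{theorem}[Uniform Hessian bound]\label{thm:Hessian}
If $J\geq0$ and $b>\norm J\tanh(\beta b)$, then for all $\bh\in\R^N$, as quadratic forms,
\begin{equation}\label{eq:Hessian}
 D_{\bh}^2\log Z_N(J,\bh)\leq\frac{\beta\tanh(\beta b)}{b-\norm J\tanh(\beta b)}\,\one .
\end{equation}
\end{theorem}

We prove it in Section~\ref{sec:proofs}, starting from the representation in Subsection~\ref{sub:Trotter}.

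The original proof works with a Poisson measure on paths. It treats one spin by the FKG inequality and the inequality of Ding, Song and Sun~\cite{DSS23}, through a Trotter limit. It then discretizes the paths a second time, linearizes the interaction by a Gaussian integral and applies the Brascamp--Lieb inequality~\cite{BL76}. The closest later work is that of Vuong~\cite{V26} on algorithms in the same regime. She bounds the covariance of one Trotterized spin and inserts the bound into the trickle-down method of~\cite{AKV24}, which rests on stochastic localization. These tools provide a second route to~\eqref{eq:Hessian}.

Like both routes, ours treats one spin first and the interaction second. It needs no path measure, no correlation or functional inequality, no Gaussian integral and no stochastic calculus. The two steps come down to the Cauchy--Schwarz inequality and a Taylor expansion to second order.

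For the application we recall how~\cite{MW26} passes from~\eqref{eq:Hessian} to the equal-time correlations
$C_{jk}\coloneqq\langle S_j^zS_k^z\rangle_{J,\bh}-\langle S_j^z\rangle_{J,\bh}\langle S_k^z\rangle_{J,\bh}$.

\begin{corollary}[Equal-time correlations]\label{cor:C}
Let $0\leq J\leq\lambda\one$ and $b>\lambda\tanh(\beta b)$. Then for all $\bh$,
\[
 \norm C\leq\mathfrak m(\lambda)\coloneqq m+\sqrt{\beta b\,m},
 \qquad\text{where}\quad m\coloneqq\frac{\tanh(\beta b)}{\beta\,(b-\lambda\tanh(\beta b))}.
\]
\end{corollary}

\begin{proof}
For a unit vector $\bv$ let $A=\sum_jv_j(S_j^z-\langle S_j^z\rangle)$. Its Duhamel two-point function is $(A,A)=\beta^{-2}\inner{\bv}{D_\bh^2\log Z_N\,\bv}\leq m$, and $[A,[\beta H_N,A]]=4\beta b\sum_jv_j^2S_j^x\leq4\beta b$. The Falk--Bruch inequality~\cite{FB69,DLS78} gives
$\langle A^2\rangle\leq(A,A)+\frac12\sqrt{(A,A)\,\langle[A,[\beta H_N,A]]\rangle}$
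for self-adjoint $A$. Hence $\inner{\bv}{C\bv}=\langle A^2\rangle\leq\mathfrak m(\lambda)$.
\end{proof}

\subsection{Trotter representation}\label{sub:Trotter}

We use the standard mapping to a classical system~\cite{Suz76}. Fix an integer $M\geq2$, put $a\coloneqq\beta b/M$, and let $T\coloneqq e^{aS^x}$. This matrix has diagonal entries $\cosh a$ and off-diagonal entries $\sinh a$, and we index it by $\pm1$. Since $\Tr T^M=2\cosh(\beta b)$,
\begin{equation}\label{eq:nu}
 \nu_1(\sigma)\coloneqq\frac1{2\cosh(\beta b)}\prod_{\alpha=1}^MT(\sigma_\alpha,\sigma_{\alpha+1}),
 \qquad\sigma_{M+1}\coloneqq\sigma_1,
\end{equation}
is a probability measure on $\{-1,1\}^M$. Let $\nu_N\coloneqq\nu_1^{\otimes N}$, a measure on arrays $x=(x_{j,\alpha})\in\{-1,1\}^{N\times M}$.

The Lie product formula states that $(e^{X/M}e^{Y/M})^M\to e^{X+Y}$ for square matrices $X,Y$. We take $Y=\beta b\sum_jS_j^x$ and $X=-\beta H_N-Y$, which is diagonal in the $S^z$-basis. Writing out the trace in this basis gives $Z_N(J,\bh)=\lim_{M\to\infty}Z_N^M(J,\bh)$, where
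\begin{equation}\label{eq:Trotter}
 Z_N^M(J,\bh)\coloneqq\sum_x\nu_N(x)\exp\Big(\frac12\inner x{Kx}+\inner{L\bh}x\Big),
 \qquad K\coloneqq\frac\beta M\,J\otimes\one_M,\quad(L\bh)_{j,\alpha}\coloneqq\frac\beta M\,h_j .
\end{equation}

\section{Application to the quantum Sherrington--Kirkpatrick glass}

Replace $J$ in~\eqref{eq:Ham} by the matrix $G_{jk}=(g_{jk}+g_{kj})/\sqrt{2N}$, with independent standard Gaussians $g_{jk}$. The centered overlap of two replicas has second moment $N^{-2}\sum_{j,k}C_{jk}^2$. Theorem~\ref{thm:Hessian} thus yields the absence of replica order proved in~\cite[Thm.~2.1]{MW26}, by the argument given there.

\begin{corollary}[No replica order at high field]
Let $\delta>0$ and $b>(4+2\delta)\tanh(\beta b)$. With probability at least $1-2e^{-N\delta^2/4}$, for all $\bh\in\R^N$,
\[
 \frac1{N^2}\sum_{j,k=1}^NC_{jk}^2\leq\frac{\mathfrak m(4+2\delta)^2}N .
\]
\end{corollary}

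\begin{proof}
With the stated probability $\norm G\leq2+\delta$, see~\cite{DS01}. In that case $J=G+(2+\delta)\one$ lies between $0$ and $(4+2\delta)\one$, and it has the same Gibbs state as $G$. Now use Corollary~\ref{cor:C} and $\Tr C^2\leq N\norm C^2$.
\end{proof}

The logarithmic Sobolev inequalities and exponential concentration estimates of~\cite{MW26} are separate results, which we do not revisit.

\section{Methods and proofs}\label{sec:proofs}

Let $\Omega\subset\R^d$ be finite. For a probability measure $\rho$ on $\Omega$ and a function $V:\Omega\to\R$, we denote by $\rho^V$ the probability measure proportional to $e^V\rho$. Note that $(\rho^V)^W=\rho^{V+W}$. The proof tracks a single number, the largest susceptibility in any external field:
\[
 \chi(\rho)\coloneqq\sup\big\{\norm{\Cov(\rho^\ell)}\;:\;\ell:\R^d\to\R\text{ linear}\big\}.
\]
Here $\Cov$ is the $d\times d$ covariance matrix. We bound $\chi(\nu_1)$ in Subsection~\ref{sub:one}, and we show in Subsection~\ref{sub:max} how $\chi$ responds to a quadratic interaction.

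\subsection{A one-spin bound from transfer matrices}\label{sub:one}

The next statement is known. It follows from FKG and~\cite{DSS23}. It is also proved in~\cite[Sec.~4]{V26}, for couplings of both signs, by relating the cycle to paths. We too cut the cycle into two arcs. The quantity $(1-r)/(1+r)$ below is Yule's coefficient of colligation of a $2\times2$ table~\cite{Yule12}.

\begin{proposition}[One spin]\label{prop:one}
The measure~\eqref{eq:nu} satisfies $\chi(\nu_1)\leq\tanh(Ma)/\tanh a$.
\end{proposition}

\begin{proof}
Let $\ell(\sigma)=\sum_\alpha w_\alpha\sigma_\alpha$. Then $\nu_1^\ell(\sigma)$ is proportional to $\prod_\alpha T_\alpha(\sigma_\alpha,\sigma_{\alpha+1})$, where the matrices $T_\alpha\coloneqq e^{w_\alpha S^z}T$ have positive entries and determinant one. For $1\leq n<M$, the law of $(\sigma_1,\sigma_{1+n})$ is
\[
 p_{ss'}=\frac{A_{ss'}B_{s's}}{\Tr AB},\qquad A\coloneqq T_1\cdots T_n,\quad B\coloneqq T_{n+1}\cdots T_M .
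\]
Expand the product $A$ as a sum over paths. By flipping all spins,
\[
 A_{\pm\pm}=\sum_{\substack{\sigma_1,\dots,\sigma_{n+1}\\ \sigma_1=\sigma_{n+1}=1}}
 \ \prod_{\alpha=1}^nT(\sigma_\alpha,\sigma_{\alpha+1})\,e^{\pm w_\alpha\sigma_\alpha},
\]
so Cauchy--Schwarz gives $A_{++}A_{--}\geq(T^n)_{++}^2=\cosh^2(na)$. Since $\det A=1$,
\[
 \frac{A_{+-}A_{-+}}{A_{++}A_{--}}=1-\frac1{A_{++}A_{--}}\in\big[\tanh^2(na),1\big).
\]
The same holds for $B$, with $M-n$ in place of $n$. Therefore
\[
 r\coloneqq\sqrt{\frac{p_{+-}p_{-+}}{p_{++}p_{--}}}
 \qquad\text{satisfies}\qquad\tanh(na)\tanh((M-n)a)\leq r<1 .
\]
The covariance of $\sigma_1$ and $\sigma_{1+n}$ equals $4(p_{++}p_{--}-p_{+-}p_{-+})=4p_{++}p_{--}(1-r^2)$. The arithmetic-geometric mean inequality gives $1=\sum p_{ss'}\geq2\sqrt{p_{++}p_{--}}\,(1+r)$. Hence
\begin{equation}\label{eq:pointwise}
 0\leq\Cov(\nu_1^\ell)_{1,1+n}\leq\frac{1-r}{1+r}\leq\frac{\cosh((M-2n)a)}{\cosh(Ma)} .
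\end{equation}
The outer bounds also hold for $n=0$, where the right side is $1$. As $w$ is arbitrary, they apply to every row after a cyclic relabeling. The norm of a symmetric matrix is at most its largest absolute row sum, and summing the geometric series gives $\sum_{n=0}^{M-1}\cosh((M-2n)a)=\sinh(Ma)/\tanh a$.
\end{proof}

\subsection{Adding the interaction: an extremal measure}\label{sub:max}

Bounds of the following type are usually derived from Gaussian linearization and convexity, as in~\cite{BB19}, \cite[App.~B]{CE22} and~\cite{MW26}, or from stochastic localization~\cite{AKV24}. We use a classical idea instead. In zero-field ferromagnets, the Lebowitz inequality~\cite{Leb74} bounds the derivative of the susceptibility by its square, cf.~\cite{GJ74}. That inequality is not available for general couplings and fields. But at a measure which maximizes the susceptibility, the instance we need is just the second-derivative test, see~\eqref{eq:Lebowitz}.

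This is a maximum principle in the tradition of~\cite{Kor83}. Maximum principles were recently used to prove the Ding--Song--Sun inequality in~\cite{ABBD26,Ho26}. Here we maximize over a compact set of measures rather than over fields, so no boundary conditions or barriers at infinity arise.

\begin{proposition}[Quadratic interactions]\label{prop:max}
Let $\nu$ be a probability measure on a finite set $\Omega\subset\R^d$, and let $Q(x)=\frac12\inner x{Kx}$ with $K\geq0$. If $\gamma>0$ satisfies $\chi(\nu)\leq\gamma$ and $\gamma\norm K<1$, then
\[
 \chi(\nu^Q)\leq\frac\gamma{1-\gamma\norm K}.
\]
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the set of all probability measures $\rho$ on $\Omega$ with $\chi(\rho)\leq\gamma$. It contains $\nu$ and is invariant under $\rho\mapsto\rho^\ell$ for linear $\ell$. It is compact, because each map $\rho\mapsto\norm{\Cov(\rho^\ell)}$ is continuous on the closed simplex of probability measures. Fix $\kappa$ with $\norm K<\kappa<1/\gamma$. For $t\in[0,1]$, $\rho\in\mathcal P$ and unit vectors $v\in\R^d$, define
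\[
 u(t,\rho,v)\coloneqq\Var_{\rho^{tQ}}\big(\inner vx\big),\qquad\Phi(t,\rho,v)\coloneqq\frac u{1+\kappa tu}.
\]
It suffices to show that $\Phi\leq\gamma$. Indeed, for $t=1$ and $\rho=\nu^\ell$ this says $u\leq\gamma/(1-\gamma\kappa)$, and we may let $\kappa\downarrow\norm K$.

Suppose that the continuous function $\Phi$ has a maximum larger than $\gamma$, attained at $(t,\rho,v)$. Then $u>0$. Also $t>0$, since $\Phi\leq\gamma$ at $t=0$. Let $\E$ and $\Sigma$ be the expectation and the covariance matrix of $\mu\coloneqq\rho^{tQ}$. Put $f\coloneqq\inner vx-\E\inner vx$, so that $\E f=0$ and $\E f^2=u$. We vary the three arguments in turn, noting that $\Phi$ is strictly increasing in $u$ for fixed $t$.

\emph{Varying $v$} cannot increase $u$. Hence $\norm\Sigma=u$.

\emph{Varying $\rho$} to $\rho^{\epsilon\ell}\in\mathcal P$, with $\ell$ linear and $\epsilon\in\R$, cannot increase $u$ either. Thus $\Var_{\mu^{\epsilon\ell}}(f)\leq u$, that is,
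\[
 \E\big[e^{\epsilon\ell}(f^2-u)\big]\leq\frac{\E[e^{\epsilon\ell}f]^2}{\E[e^{\epsilon\ell}]}=\epsilon^2\,\E[\ell f]^2+O(|\epsilon|^3).
\]
Averaging over $\pm\epsilon$, dividing by $\epsilon^2$ and letting $\epsilon\to0$, we obtain
\begin{equation}\label{eq:Lebowitz}
 \tfrac12\,\E\big[\ell^2(f^2-u)\big]\leq\E[\ell f]^2 .
\end{equation}

\emph{Varying $t$} downwards gives $\partial_t\Phi\geq0$, which means $\partial_tu\geq\kappa u^2$. On the other hand, $Q(x)=\frac12\sum_i\inner{k_i}x^2$, where the $k_i$ are the columns of $K^{1/2}$. Applying~\eqref{eq:Lebowitz} to each $\ell=\inner{k_i}x$ yields
\[
 \partial_tu=\E\big[Q\,(f^2-u)\big]\leq\sum_i\inner{k_i}{\Sigma v}^2=\inner{\Sigma v}{K\Sigma v}\leq\norm K\,u^2<\kappa u^2 ,
\]
a contradiction.
\end{proof}

\subsection{Proof of the Hessian bound}

\begin{proof}[Proof of Theorem~\ref{thm:Hessian}]
Let $b_M\coloneqq(M/\beta)\tanh(\beta b/M)$, which tends to $b$, and take $M$ so large that $b_M>\norm J\tanh(\beta b)$. For linear $\ell$, the measure $\nu_N^\ell$ is a product over the $N$ spins, so its covariance matrix is block diagonal. By Proposition~\ref{prop:one},
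\[
 \chi(\nu_N)\leq\gamma\coloneqq\frac{M\tanh(\beta b)}{\beta b_M}.
\]
The matrix $K$ in~\eqref{eq:Trotter} is positive semidefinite, and $\gamma\norm K=\norm J\tanh(\beta b)/b_M<1$. Let $Q(x)=\frac12\inner x{Kx}$ and $\ell(x)=\inner{L\bh}x$. For $\bv\in\R^N$ we have $\norm{L\bv}^2=\beta^2\norm\bv^2/M$, so Proposition~\ref{prop:max} gives
\[
 \inner{\bv}{D_\bh^2\log Z_N^M(J,\bh)\,\bv}=\Var_{\nu_N^{Q+\ell}}\big(\inner{L\bv}x\big)
 \leq\frac{\gamma\norm{L\bv}^2}{1-\gamma\norm K}=c_M\norm\bv^2,
\]
where
\[
 c_M\coloneqq\frac{\beta\tanh(\beta b)}{b_M-\norm J\tanh(\beta b)} .
\]
Thus $\bh\mapsto\log Z_N^M(J,\bh)-\frac12c_M\norm\bh^2$ is concave. Concavity survives the pointwise limit $M\to\infty$, in which $c_M$ tends to the constant in~\eqref{eq:Hessian}. Since $\log Z_N(J,\cdot)$ is smooth, \eqref{eq:Hessian} follows.
\end{proof}

\end{document}
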